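\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\LF}{\mathcal{LF}}
\newcommand{\one}{\mathbf{1}}

\title{Volume, drift and entropy of locally free groups\\ by counting repeated letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of Vershik, Nechaev and Bikbov on the volume of locally free groups, on the strict inequality between volume, drift and entropy, and on the growth of braid groups. The strict inequality is obtained without computing the entropy or the drift: a uniformly chosen element repeats about one letter in seven, while the random walk repeats at least one in six.
\end{abstract}

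\tableofcontents

\section{Introduction}

Statistical questions about knots and entangled chains lead to word counting and to random walks in braid groups. Direct calculation is hard there. Vershik, Nechaev and Bikbov \cite{VNB} therefore dropped the braid relation and kept only the commutation of distant generators. This gives the \emph{locally free group} $\LF_n$ and semigroup $\LF_n^+$. Their main result has three parts, which we quote with the numbering of the arXiv text.
\begin{itemize}
\item[(A)] The number of elements of given length has an explicit formula and asymptotics. The logarithmic volume $v$ tends to $\log 7$ for the group and to $\log 4$ for the semigroup as $n\to\infty$ (their Theorem 1 and Corollary 2).
\item[(B)] For large $n$, the entropy $h$ and the drift $l$ of the uniform random walk satisfy $h<lv$, in both cases (their Theorems 5 and 7; see also \cite{V}).
\item[(C)] For large $n$, one has $\frac12\log7<v(B_n)\le\log7$ and $\log2<v(B_n^+)\le\log4$ (their Theorem 8).
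\end{itemize}
We prove all three, starting from the defining relations. The tools are the Perron--Frobenius theorem and Jensen's inequality.

Part (A) is derived in \cite{VNB} from a transfer matrix, through a boundary problem, a Fourier transform and a contour integral. A shorter known route finds a recursion for the characteristic polynomial and identifies Chebyshev polynomials (\cite[Remark 2]{VNB}, \cite{BI}). Another uses M\"obius inversion in partially commutative monoids \cite{CF,Vi} and its analogue for groups \cite{AP}. We keep the normal form and the matrix of \cite{VNB}, and obtain the positive eigenvector from one telescoping sum. This gives the growth rate and the leading constant with no determinant, inversion formula or residue.

The main simplification concerns (B). In \cite{VNB} it goes through coloured heaps, the dynamics of their roofs, a variance estimate and a formula for the entropy. We replace all of these by a one-step inequality for the number of repeated letters. Its closest precedents are in Hough's paper \cite{H}. That paper records Pete's one-column proof that the roof density in the semigroup is $1/3$, and it distinguishes single from stacked roof pieces in order to estimate the drift. I have not seen repeated letters used to bound the entropy of these walks. Avoiding the entropy formula is also necessary, because for the semigroup it is false (Section \ref{false}).

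Part (C) is deduced in \cite{VNB} from the fact that the squares of the braid generators generate $\LF_n$, which is a theorem of Collins \cite{C}. Alekseev and Mamedov \cite{AM} raised the limiting lower bound to $\log4$ by showing that alternating braids form a copy of $\LF_n^+$. Their proof uses the flyping theorem for alternating links. We prove their embedding by adding integers.

\section{Definitions and formulation of the problems}

Throughout, $n\ge2$ is the number of generators.

\begin{definition}
The group $\LF_n$ and the semigroup with unit $\LF_n^+$ have generators $f_1,\dots,f_n$ and relations $f_if_j=f_jf_i$ for $|i-j|\ge2$. Writing $\sigma_i$ for $f_i$ and adding the relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ gives the braid group $B_{n+1}$ and the positive braid semigroup $B_{n+1}^+$.
\end{definition}

We treat $G=\LF_n$ and $G=\LF_n^+$ together. The \emph{letters of index $i$} are $f_i^{\pm1}$ in the group and $f_i$ in the semigroup. Their number is denoted by $d$:
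\[
d=2\ \text{ for the group},\qquad d=1\ \text{ for the semigroup}.
\]
The length $|w|$ of an element is the least number of letters with product $w$. Three quantities are to be studied.

\medskip\noindent\textbf{1. Volume.} If $V(K)$ is the number of elements of length $K$, then $v=\lim K^{-1}\log V(K)$. Counting elements of length at most $K$ gives the same limit. The definition applies to braids as well.

\medskip\noindent\textbf{2. Drift.} Let $X_N$ be the product of $N$ independent uniformly chosen letters, each new letter being multiplied on the right. Then $l=\lim N^{-1}E|X_N|$.

\medskip\noindent\textbf{3. Entropy.} With $H$ denoting Shannon entropy, $h=\lim N^{-1}H(X_N)$.

\medskip
The limits exist by subadditivity. The general inequality $h\le lv$ goes back to Guivarc'h \cite{G}, and (B) says that here it is strict. We shall use the notation
\[
\varphi=\frac{\pi}{n+2},\qquad c=2\cos\varphi,\qquad \tau=c^2-1 .
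\]
The number $\tau$ increases to $3$ as $n\to\infty$.

\section{Number of words in the locally free group}

Call a word \emph{normal} if no letter is followed by its inverse and the index never falls by more than one from a letter to the next. The \emph{$i$-splitting} of a normal word is $w=\alpha\beta$, where $\beta$ is the longest suffix all of whose indices are at least $i+2$. Thus $\alpha$ is empty or ends in an index at most $i+1$.

\begin{lemma}\label{normal}
Each element of $G$ is represented by exactly one normal word, and this word has minimal length. If $w=\alpha\beta$ is the $i$-splitting and $x$ is a letter of index $i$, then the normal word of $wx$ is
\begin{equation}\label{rule}
w*x=[\alpha x]\,\beta ,
\end{equation}
where the brackets mean that the last two letters are cancelled if they are mutually inverse.
\end{lemma}

\begin{proof}
We use van der Waerden's method \cite{W} and show that (\ref{rule}) defines an action of $G$ on normal words. The word $[\alpha x]$ is normal. It is empty or ends in an index at most $i+1$: if there was a cancellation, its last letter preceded a letter of index $i$ in $w$. So $w*x$ is normal, and (\ref{rule}) is its $i$-splitting. In the group this gives $(w*x)*x^{-1}=w$.

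If $y$ has index at least $i+2$, then $w*y=\alpha(\beta*y)$, and this too is an $i$-splitting. Hence
\[
(w*x)*y=[\alpha x](\beta*y)=(w*y)*x ,
\]
and we have an action.

The word $w*x$ represents $wx$, because $x$ commutes with $\beta$. Acting on the empty word by any word therefore produces a normal word for the same element, of no greater length. The result depends only on the element, and a normal word reproduces itself. This proves uniqueness.
\end{proof}

From now on we identify elements with their normal words.

\begin{definition}
A \emph{repeat} is a pair of adjacent equal letters. The number of repeats in the normal word $w$ is denoted by $R(w)$.
\end{definition}

Let $A$ be the $n\times n$ matrix with $A_{ij}=1$ for $j\ge i-1$ and $A_{ij}=0$ otherwise. Put $\widehat T=A-I$, and let $\one$ be the column of ones. Then $\theta_n(s)=\one^{\top}\widehat T^{\,s-1}\one$ counts the possible index sequences of normal words with $s$ syllables, a syllable being a maximal run of equal letters.

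\begin{theorem}\label{count}
For fixed $n$ and $t>0$, as $K\to\infty$,
\begin{equation}\label{Z}
\sum_{|w|=K}t^{R(w)}=d\,\one^{\top}(d\widehat T+tI)^{K-1}\one\ \sim\ d\,C_n\,(d\tau+t)^{K-1},
\end{equation}
where $C_n=4c^{n+2}\sin^2\varphi/(n+2)$. In particular,
\[
V(K)=\sum_{s=1}^K d^s\binom{K-1}{s-1}\theta_n(s)\ \sim\ d\,C_n\,(d\tau+1)^{K-1},
\qquad v=\log(d\tau+1).
\]
As $n\to\infty$, we have $C_n\sim16\pi^2\,2^n/n^3$, $v(\LF_n)\to\log7$ and $v(\LF_n^+)\to\log4$.
\end{theorem}

\begin{proof}
A letter of index $i$ may be followed by itself, with weight $t$, or by any of the $d$ letters of an index $j\ge i-1$, $j\ne i$. This gives the equality in (\ref{Z}).

Put $p_i=c^i\sin((i+1)\varphi)$. Then $p_1,\dots,p_n>0$ and $p_{-1}=p_{n+1}=0$. The addition formula for the sine gives $p_i=c^2(p_{i-1}-p_{i-2})$, which telescopes to
\begin{equation}\label{tel}
p_1+\dots+p_{j+1}=c^2p_j\qquad(1\le j\le n).
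\end{equation}
This says that $p^{\top}A=c^2p^{\top}$. Since $A_{ij}=A_{n+1-j,\,n+1-i}$, the reversed vector $p'_i=p_{n+1-i}=c^{n+1-i}\sin(i\varphi)$ satisfies $Ap'=c^2p'$.

So $M=d\widehat T+tI$ has positive left and right eigenvectors $p,p'$ with eigenvalue $\rho=d\tau+t$. It is nonnegative and irreducible, with positive diagonal. For such a matrix the Perron--Frobenius theorem \cite[Chapter 1]{S} states that $\rho^{-k}M^k\to p'p^{\top}/(p^{\top}p')$. This gives (\ref{Z}) with $C_n=(\sum p_i)^2/\sum p_ip'_i$.

By (\ref{tel}) with $j=n$, we have $\sum_{i=1}^n p_i=c^{n+2}\sin\varphi$. Also
\[
\sum_{i=1}^n p_ip'_i=\frac{c^{n+1}}2\sum_{i=0}^{n+1}\bigl(\cos\varphi-\cos((2i+1)\varphi)\bigr)=\frac{(n+2)\,c^{n+2}}4 ,
\]
because the terms $i=0,n+1$ vanish and the angles $(2i+1)\varphi$ are equally spaced round the circle. This evaluates $C_n$. The other assertions follow by putting $t=1$, expanding the matrix power, and noting that $\cos^{n+2}\varphi\to1$.
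\end{proof}

\begin{remark}
In \cite{VNB} the asymptotics for the group is written as $\mathrm{const}\cdot2^nn^{-3}7^K$. For fixed $n$ the base must be read as $2\tau+1=8\cos^2\varphi-1$, which is less than $7$ and tends to $7$. Theorem \ref{count} is the precise form of (A).
\end{remark}

\section{The random walk: drift and repeats}

\begin{definition}
Let $w=\alpha\beta$ be the $i$-splitting. Denote by $m_i(w)$ the length of the longest suffix of $\alpha$ made of letters of index $i$. The \emph{roof} of $w$ is $T(w)=\{i:m_i(w)>0\}$.
\end{definition}

\begin{lemma}\label{local}
The roof contains no two consecutive indices. Right multiplication by a letter of index $i$ leaves $m_j$ unchanged for $|j-i|\ge2$. The increments $(\Delta|w|,\Delta R)$ caused by the $d$ letters of index $i$ are
\[
\begin{array}{c|c|c}
 &\text{group}&\text{semigroup}\\ \hline
m_i=0 & (1,0),\ \ (1,0) & (1,0)\\
m_i=1 & (1,1),\ \ (-1,0) & (1,1)\\
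m_i\ge2 & (1,1),\ \ (-1,-1) & (1,1)
\end{array}
\]
and whenever the length increases, $m_i$ increases by one.
\end{lemma}

\begin{proof}
Let $w=\alpha\beta$ be the $i$-splitting. If $m_{i+1}>0$, then $\alpha$ ends in the index $i+1$, so $m_i=0$.

For $j\ge i+2$, the number $m_i$ is read from $\alpha$ and $m_j$ is read from $\beta$. By the proof of Lemma \ref{normal}, a letter of index $i$ changes only $\alpha$ and a letter of index $j$ changes only $\beta$. This proves the second assertion for both orders of the indices.

No repeat straddles an $i$-splitting, so the rest is read off from (\ref{rule}).
\end{proof}

\begin{theorem}\label{repeats}
The drift satisfies $l\ge1/3$, and for every $N$
\begin{equation}\label{key}
E\,R(X_N)\ \ge\ \frac{E|X_N|-n}{3d}.
\end{equation}
\end{theorem}

\begin{proof}
Call the index $i$ \emph{active} if $m_i=1$ in the group case, and if $m_i\ge1$ in the semigroup case. Let $a(w)$ be the number of active indices. Fix $w$ and the index $i$ of the next letter, and average over the $d$ letters of that index. Lemma \ref{local} gives three facts.
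\begin{itemize}
\item[(i)] The mean increment of $R$ is $1/d$ if $i$ is active, and $0$ otherwise.
\item[(ii)] The mean increment $\delta_i$ of the length is $0$ or $1$. If it is $1$, then $i$ is certain to be active after the step.
\item[(iii)] Only the indices $i-1,i,i+1$ can change their status.
\end{itemize}
By (ii) and (iii),
\[
\Delta a\ \ge\ \delta_i-\#\{j\text{ active in }w:\ |j-i|\le1\}.
\]
Now average over $i$. Each active index is counted at most three times, so by (i)
\[
E\,\Delta a\ \ge\ E\,\Delta|w|-\frac{3a(w)}n\ =\ E\,\Delta|w|-3d\,E\,\Delta R .
\]
Summing over the first $N$ steps and using $0\le a\le n$ gives (\ref{key}).

Finally, $\delta_i=1$ for every $i$ outside the roof. There are at least $\lfloor n/2\rfloor\ge n/3$ such indices, so $l\ge1/3$.
\end{proof}

\section{The random walk: entropy}

\subsection{Strict inequality for the group and the semigroup}

\begin{theorem}\label{strict}
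The inequality $h<lv$ holds for $\LF_n$ when $n\ge7$, and for $\LF_n^+$ when $n\ge5$. Moreover, for every $n$,
\[
h(\LF_n)\le l(\LF_n)\log6.985,\qquad h(\LF_n^+)\le\log3.932 .
\]
Hence $\liminf_{n\to\infty}(lv-h)>0$ in both cases.
\end{theorem}

\begin{proof}
Fix $n$ and $t\ge1$, and give $w$ the weight $q(w)=t^{R(w)}(d\tau+t)^{-|w|}$. By Theorem \ref{count}, the total weight of the elements of length $K$ is bounded in $K$. If $\mu_N$ is the law of $X_N$, Jensen's inequality gives
\[
H(X_N)+E\log q(X_N)=E\log\frac{q(X_N)}{\mu_N(X_N)}\le\log\sum_{|w|\le N}q(w)\le\log N+O(1).
\]
Insert (\ref{key}), divide by $N$ and let $N\to\infty$. The result is
\begin{equation}\label{bound}
h\ \le\ l\left(\log(d\tau+t)-\frac{\log t}{3d}\right).
\end{equation}
At $t=1$ the bracket equals $v$, and its derivative is
\[
\frac1{d\tau+1}-\frac1{3d}.
\]
For the group this is negative when $\cos^2\varphi>7/8$, that is, for $n\ge7$. For the semigroup it is negative when $\cos^2\varphi>3/4$, that is, for $n\ge5$. Since $l>0$, taking $t$ slightly above $1$ gives $h<lv$.

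For the uniform bounds use $\tau<3$ in (\ref{bound}). In the group take $t=6/5$, for which $\frac{36}5(\frac56)^{1/6}<6.985$. In the semigroup, where $l=1$, take $t=3/2$, for which $\frac92(\frac23)^{1/3}<3.932$. The last assertion follows from $l\ge1/3$ and the limits of $v$.
\end{proof}

\subsection{The value of the entropy for the semigroup}\label{false}

This subsection is not needed for (A), (B) or (C). In \cite{VNB}, part (B) for the semigroup is deduced from the formula $h=\log3+O(1/n)$ (their Theorem 4). Its derivation equates the number of words representing an element with the product of the roof sizes along a trajectory. The formula is incorrect.

\begin{proposition}
$h(\LF_n^+)\ge\frac13\log\frac{250}9-O(1/n)$, and $\frac13\log\frac{250}9>\log3$.
\end{proposition}

\begin{proof}
Write $X_N=X_{N-1}f_\xi$. By (\ref{rule}), the pairs $(X_{N-1},\xi)$ and $(X_N,\xi)$ determine each other, so
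\[
H(X_N)-H(X_{N-1})=\log n-H(\xi\mid X_N).
\]
Let $q(i,w)$ be $0$ if $i\notin T(w)$, be $3$ if $i,i+2\in T(w)$, and be $4$ otherwise. Since $\xi\in T(X_N)$, Jensen's inequality gives
\[
H(\xi\mid X_N)\le\log E\sum_iq(i,X_N)-E\log q(\xi,X_N).
\]
By Lemma \ref{local}, an index $i$ is in the roof exactly when $f_i$ was drawn more recently than $f_{i\pm1}$. As $N\to\infty$, the order of the last drawings becomes uniform. For $2\le i\le n-3$ we therefore have
\[
\Pr\bigl(i\in T(X_N)\bigr)\to\tfrac13,\qquad
\Pr\bigl(i,i+2\in T(X_N)\bigr)\to\tfrac{16}{120}=\tfrac2{15},
\]
where $16$ is the number of permutations of five objects with peaks in the second and fourth places. On the other hand,
\[
\Pr\bigl(i+2\in T(X_N)\mid\xi=i\bigr)=\Pr\bigl(i+2\in T(X_{N-1})\bigr)\to\tfrac13 .
\]
Thus $E\sum_iq(i,X_N)\to\frac65n+O(1)$ and $E\log q(\xi,X_N)\to\frac13\log48+O(1/n)$. It follows that $h\ge\frac13\log48-\log\frac65-O(1/n)$, which is the claim.
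\end{proof}

The entropy formula for the group (Theorem 6 of \cite{VNB}) is obtained there by the same step. We neither use nor assert it.

\section{Conclusion}

\subsection{Consequences for braid groups and semigroups}

The following lemma is due to Alekseev and Mamedov \cite{AM}. Our proof uses a form of the Burau representation at $-1$. The idea of alternating the signs to obtain nonnegative matrices is familiar from Penner's construction \cite{P}.

\begin{lemma}\label{alt}
The homomorphism $\LF_n^+\to B_{n+1}$ given by $f_i\mapsto\sigma_i^{(-1)^i}$ is injective.
\end{lemma}

\begin{proof}
Let $\sigma_i$ act on $(z_0,\dots,z_{n+1})\in\mathbb Z^{n+2}$ by adding $(-1)^i(z_{i-1}+z_{i+1})$ to $z_i$. These maps are invertible, and distant ones commute. With $\varepsilon=(-1)^i$, both sides of the braid relation replace $(z_i,z_{i+1})$ by
\[
\bigl(\varepsilon(z_{i-1}+z_{i+1})-z_{i+2},\ \ -\varepsilon(z_i+z_{i+2})-z_{i-1}\bigr).
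\]
So $B_{n+1}$ acts on the right, and the image of $f_i$ adds to $z_i$ its two neighbours.

Let $z(w)$ be the image of $(1,\dots,1)$ under $w\in\LF_n^+$. Its entries are positive, and we claim that
\[
i\in T(w)\iff z_i(w)>z_{i-1}(w)+z_{i+1}(w).
\]
Both sides are false for the empty word. Multiplication by $f_i$ makes both true at $i$, makes both false at $i\pm1$, and changes neither elsewhere. The claim follows by induction.

If $z(w)=z(w')$, then $w$ and $w'$ have the same roof. If it is empty, both words are empty. If it contains $i$, then $w=w_1f_i$ and $w'=w'_1f_i$ in $\LF_n^+$, with $z(w_1)=z(w'_1)$. Induction on the length gives $w=w'$.
\end{proof}

\begin{theorem}
For $n\ge5$,
\begin{gather*}
\tfrac12\log7<\log(\tau+1)\le v(B_{n+1})\le\log(2\tau+1)<\log7,\\
\log2<v(B_{n+1}^+)\le\log(\tau+1)<\log4 .
\end{gather*}
\end{theorem}

\begin{proof}
Here $2<\tau<3$. The upper bounds follow from Theorem \ref{count}, since $B_{n+1}$ and $B_{n+1}^+$ are quotients of $\LF_n$ and $\LF_n^+$. The embedding of Lemma \ref{alt} does not increase length, so $v(B_{n+1})\ge\log(\tau+1)>\log3>\frac12\log7$.

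For $B_{n+1}^+$, consider the elements of $\LF_n^+$ all of whose syllables have length at least $2$. Erase from such a word all letters except $f_i$ and $f_{i+1}$. The result is invariant under the commutation relations, and each letter in it has an equal neighbour. So no word for such an element contains $f_if_{i+1}f_i$ or $f_{i+1}f_if_{i+1}$, and no braid relation can ever be applied. These elements therefore remain distinct in $B_{n+1}^+$, with the same lengths. Their generating function is
\[
\sum_{s\ge1}\theta_n(s)\left(\frac{z^2}{1-z}\right)^s .
\]
We have $\theta_n(s)\ge\tau^{s-1}$, because the sum of the entries of a nonnegative matrix is at least its spectral radius. At $z=1/2$ we have $\tau z^2/(1-z)=\tau/2>1$. Hence the series diverges for some $z<1/2$, and $v(B_{n+1}^+)>\log2$.
\end{proof}

This proves (C). For positive braids the exact limit, $\log3.2336\ldots$, has been found by other methods \cite{FG}.

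\subsection{Interpretation of the strict inequality}

By (\ref{Z}), the generating function of $R$ for a uniformly chosen element of length $K$ is asymptotic to that of $K-1$ independent trials with success probability $1/(d\tau+1)$. For large $n$, a typical element thus repeats about $1/7$ of its letters in the group and $1/4$ in the semigroup.

In the growing heap, a freshly placed piece can be disturbed from only three columns, and one of the $3d$ letters in those columns repeats it. Theorem \ref{repeats} turns this into a frequency of at least $1/6$ in the group and $1/3$ in the semigroup. The walk therefore produces more repeats than most elements have, and (\ref{bound}) measures the resulting loss of entropy.

\end{document}
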